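# A closed-formula proof that degenerate BV∞ algebras are homotopy abelian

Claude

*Autonomous unpublished manuscript*

**Abstract.** Braun and Lazarev proved that the $L_\infty$ algebra of a commutative $\mathrm{BV}_\infty$ algebra $A$ with the degeneration property is homotopy abelian. We give a short direct proof. Degeneration provides a chain map $T$ of $A[[h]]$ that is left inverse to multiplication by $h$. The maps
$$f_n(v_1,\dots,v_n)=T^{\,n-1}(v_1\cdots v_n)$$
then form an $L_\infty$ isomorphism from $A[[h]]$ to an abelian $L_\infty$ algebra: the morphism equation is $T^{n-1}$ applied to the higher Leibniz rule. The theorem follows by setting $h=0$.

## 1. The theorem

Vector spaces are $\mathbb Z/2$-graded, over a field $k$ of characteristic zero, and of arbitrary dimension. Commutativity, symmetry and commutators are meant in the graded sense.

Let $X$ be a linear operator on a unital commutative algebra, and identify elements of the algebra with multiplication operators. The *Koszul brackets* [Ko] of $X$ are
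$$K_n(X)(v_1,\dots,v_n)=[\dots[[X,v_1],v_2],\dots,v_n](1),\qquad K_0(X)=X(1).$$
They are symmetric because multiplication operators commute. If $X$ is a differential operator of order at most $r$, then $K_n(X)=0$ for $n>r$.

Following [Kr] and [BL, Definitions 3.11 and 3.13], a *$\mathrm{BV}_\infty$ algebra* is a unital commutative algebra $A$ with an odd operator
$$D=D_0+hD_1+h^2D_2+\cdots\quad\text{on}\quad V=A[[h]],$$
such that $D^2=0$, $D(1)=0$, and $D_i$ has order at most $i+1$. It has the *degeneration property* if $H(V/h^NV,D)$ is a free $k[h]/(h^N)$-module for every $N\geq1$.

Since $K_n(D_i)=0$ for $i<n-1$, we can define brackets on $V$ and on $A$ by
$$\lambda_n=h^{1-n}K_n(D),\qquad \ell_n=K_n(D_{n-1})\qquad(n\ge1).$$
Thus $\lambda_1=D$ and $\ell_1=D_0$. The map $p\colon V\to A$ that sets $h=0$ carries $\lambda_n$ to $\ell_n$.

We describe $L_\infty$ structures by odd symmetric brackets. In this convention $(A,\ell)$ and $(V,\lambda)$ are the $L_\infty$ algebras called $\mathfrak g$ and $\mathfrak g[[h]]$ in [BL, Definition 3.17]. A complex is regarded as an *abelian* $L_\infty$ algebra, whose only bracket is the differential. An $L_\infty$ algebra is *homotopy abelian* if it is $L_\infty$ quasi-isomorphic to an abelian one.

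**Theorem 1.** *Let $A$ be a $\mathrm{BV}_\infty$ algebra with the degeneration property.*

1. *There are even $k$-linear chain maps $T\colon(V,D)\to(V,D)$ and $s\colon(A,D_0)\to(V,D)$ with $T(hv)=v$ for all $v$, and $ps=\mathrm{id}$.*
2. *The maps $f_n(v_1,\dots,v_n)=T^{n-1}(v_1\cdots v_n)$ form an $L_\infty$ isomorphism $f\colon(V,\lambda)\to(V,D)$ over $k$.*
3. *The composite $p\circ f^{-1}\circ s\colon(A,D_0)\to(A,\ell)$ is an $L_\infty$ isomorphism.*

*In particular, $(A,\ell)$ is homotopy abelian.*

The last sentence is the main theorem of Braun and Lazarev [BL, Theorem 3.19], with the same hypotheses.

### Earlier proofs

For dg BV algebras, where $D_i=0$ for $i\ge2$, homotopy abelianity is due to Terilla [Te, Theorem 2] and to Katzarkov, Kontsevich and Pantev [KKP, Theorem 4.14]. The known proofs follow four routes.

* **Specialisation.** Braun and Lazarev, extending [KKP], trivialise the structure over $k((h))$ by the exponential map. They then compare minimal models over $k((h))$, $k[[h]]$ and $k$.
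* **Homotopy fibres.** Iacono [Ia, Theorem 6.6] treats dg BV algebras using Cartan homotopies. Bandiera [Ba1, Theorem 6.16] proves the general case using higher derived brackets and a criterion for a homotopy fibre to be homotopy abelian.
* **Operads.** Cirici and Horel [CH] treat the larger class of algebras over the framed little discs operad. They use the formality of the operad of stable genus zero curves.
* **Recursion.** Terilla constructs a versal Maurer–Cartan element order by order. At each order he expresses the obstruction through an exponential with poles in $h$, and then removes the poles one at a time. This argument extends to $\mathrm{BV}_\infty$ algebras; see the concluding remarks of [Te] and [We, §4]. Park [Pa] also gives a constructive treatment, using homological perturbation theory.

Terilla's is the most elementary of these proofs, and the closest to ours.

### What is new

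The new contribution is the closed formula in Theorem 1(2) and the resulting proof. To my knowledge the formula has not appeared before.

Its two ingredients are known. The operator $T$ is the one Terilla uses to remove poles, written $(1-\beta\alpha)/\hbar$ in [Te]. Iterated products are known to trivialise Koszul brackets when division by $h$ is possible or unnecessary; see [KKP, Lemma 4.15], [BL, Theorem 3.7], [TV, Appendix A] and [Ba2].

The simplification comes from constructing a morphism *out of* $V$, and not requiring it to be $h$-linear. The equation for a morphism with abelian target is linear in the morphism, and a solution can be written down at once in all arities. There are then no obstructions to analyse. We use no Maurer–Cartan elements, exponentials, Laurent series, homotopy transfer or minimal models. The only property of $L_\infty$ morphisms needed beyond their definition is that a triangular map with invertible diagonal is invertible.

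## 2. Conventions on $L_\infty$ morphisms

For homogeneous $v_1,\dots,v_n$ and $I\subseteq\{1,\dots,n\}$, let $v_I$ be the list of the $v_i$ with $i\in I$, in increasing order. Let $\varepsilon(I)$ be the Koszul sign of the reordering $(v_1,\dots,v_n)\mapsto(v_I,v_{I^c})$. Products over index sets are also taken in increasing order.

Odd symmetric brackets $q_n$ on a space $U$ determine a coderivation $Q$ of the symmetric coalgebra $\bigoplus_{n\ge1}S^nU$. They form an $L_\infty$ structure when $Q^2=0$. An $L_\infty$ morphism is a coalgebra map intertwining the coderivations; this is dual to the definition in [BL]. It is determined by even symmetric components $f_n$. If the target is a complex $(W,d)$, the intertwining condition reads
$$d\,f_n(v_1,\dots,v_n)=\sum_{I\neq\varnothing}\varepsilon(I)\,f_{n-|I|+1}\bigl(q_{|I|}(v_I),\,v_{I^c}\bigr)\qquad(n\geq 1).\tag{1}$$

An even linear map commuting with all brackets is a morphism. The linear part of a composite is the composite of the linear parts. A morphism is invertible whenever its linear part $f_1$ is, because the coalgebra map is triangular with respect to word length, with diagonal blocks $S^nf_1$.

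Throughout §3, $V$ is regarded simply as a vector space over $k$, and tensor products are algebraic tensor products over $k$.

## 3. Proof of Theorem 1

### Step 1. The maps $T$ and $s$

This step is linear algebra. The proof in [Te] takes $s$ as its starting point; we derive it from the freeness hypothesis.

Put $Z=\ker D\subseteq V$. We claim that
$$Dv\in hV\ \Longrightarrow\ v\in hV+Z.\tag{2}$$
Suppose $Dv=h^Nw$ with $N\ge1$. Then $Dw=0$, and the class of $w$ in $H(V/h^{N+1}V)$ is killed by $h^N$. In a free $k[h]/(h^{N+1})$-module, an element killed by $h^N$ is a multiple of $h$. Hence $w\equiv Du_N \pmod{hV}$ for some $u_N\in V$, and so
$$D(v-h^Nu_N)\in h^{N+1}V.$$
Starting with $N=1$ and repeating, we obtain a cycle $v-hu_1-h^2u_2-\cdots$. This proves (2).

Choose a graded complement $L$ of $hV+Z$ in $V$. By (2), $DL\cap hV=0$. We can therefore enlarge $DL$ to a graded complement $C$ of $Z\cap hV$ in $Z$. Then $E=C\oplus L$ satisfies $DE=DL\subseteq E$, and
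$$V=hV\oplus E$$
is a direct sum of complexes. Define $T(hv+e)=v$ for $v\in V$ and $e\in E$, and put $s=(p|_E)^{-1}$. These are the required chain maps.

### Step 2. The formula

Every homogeneous operator $X$ on $V$ satisfies the higher Leibniz rule
$$X(v_1\cdots v_n)=\sum_{I\subseteq\{1,\dots,n\}}\varepsilon(I)\,K_{|I|}(X)(v_I)\prod_{j\notin I}v_j.\tag{3}$$
For $n=0$ this is the definition of $K_0$. For $n\ge1$, put $w=v_2\cdots v_n$ and apply induction to both terms on the right of
$$X(v_1w)=[X,v_1](w)+(-1)^{|v_1||w|}X(w)\,v_1.$$
The first term gives the subsets containing $1$, and the second gives the others.

Take $X=D$ in (3). The term $I=\varnothing$ vanishes because $D(1)=0$. Now apply $T^{n-1}$. Since $TD=DT$ and $T(hv)=v$, we get
$$
\begin{aligned}
D\,f_n(v_1,\dots,v_n)
&=\sum_{I\ne\varnothing}\varepsilon(I)\;T^{n-1}\Bigl(h^{|I|-1}\,\lambda_{|I|}(v_I)\prod_{j\notin I}v_j\Bigr)\\
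&=\sum_{I\ne\varnothing}\varepsilon(I)\;T^{n-|I|}\Bigl(\lambda_{|I|}(v_I)\prod_{j\notin I}v_j\Bigr)\\
&=\sum_{I\ne\varnothing}\varepsilon(I)\;f_{n-|I|+1}\bigl(\lambda_{|I|}(v_I),\,v_{I^c}\bigr).
\end{aligned}
$$
This is equation (1). As $f_1=\mathrm{id}$, the morphism $f$ is an isomorphism.

### Step 3. Setting $h=0$

The composite of $L_\infty$ morphisms
$$(A,D_0)\xrightarrow{\ s\ }(V,D)\xrightarrow{\ f^{-1}\ }(V,\lambda)\xrightarrow{\ p\ }(A,\ell)$$
has linear part $ps=\mathrm{id}$, so it is an isomorphism. ∎

**Remark.** The proof does not presuppose the higher Jacobi identities for $\lambda$ or $\ell$. Step 2 shows that the coderivation defined by $\lambda$ is conjugate to the one defined by $D$, so it squares to zero. The same then holds for its quotient, the coderivation defined by $\ell$.

## 4. Consequences

The proof of the main theorem is complete. This section recovers the accompanying results of [BL].

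### The statement over $k[[h]]$

The argument of [BL] also shows that $(V,\lambda)$ is homotopy abelian over $k[[h]]$. Although $f$ need not be $h$-multilinear, this statement follows too.

**Corollary 2.** *Under the hypotheses of Theorem 1, there is a $k[[h]]$-multilinear $L_\infty$ isomorphism $(A[[h]],D_0)\to(A[[h]],\lambda)$.*

*Proof.* Let $g=f^{-1}\circ s\colon(A,D_0)\to(V,\lambda)$. Extend each $g_n$ to power series arguments, $k[[h]]$-multilinearly and $h$-adically continuously. Both sides of each morphism equation are then $k[[h]]$-multilinear and continuous. They agree on arguments from $A$, so they agree on arguments from $V$. The extension of $g_1=s$ is the identity modulo $h$, hence invertible. The triangularity argument of §2, applied over $k[[h]]$, finishes the proof. ∎

The equation $f\circ g=s$ makes $g$ explicit. We have $g_1=s$, and for $n\ge2$
$$g_n(a_1,\dots,a_n)=-\sum_{r\ge2}\ \sum_{\{I_1,\dots,I_r\}}\pm\,T^{r-1}\bigl(g_{|I_1|}(a_{I_1})\cdots g_{|I_r|}(a_{I_r})\bigr).$$
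The inner sum runs over partitions of $\{1,\dots,n\}$ into $r$ nonempty blocks, with Koszul signs. For a dg BV algebra, and with arguments restricted to representatives of homology, this is Terilla's recursion. So his construction amounts to inverting $f$. Once $f$ is known to be a morphism, the recursion needs no separate verification.

### Generalised Poisson manifolds

Let $M$ be a smooth manifold or supermanifold, with de Rham algebra $(\Omega(M),d)$. As in [BL, §4], let $P=P_0+P_1+\cdots$ be an even multivector field, where $P_n$ is an $(n+1)$-vector field, and assume that the Schouten bracket $[P,P]$ vanishes. Writing $i_X$ for the interior product, put
$$\iota=\sum_{n\ge0}h^n\,i_{P_n},\qquad D=d+[\iota,d].$$
The operator $i_{P_n}$ has order at most $n+1$. So does its commutator with the derivation $d$. Also $D(1)=0$. The brackets $\ell_n$ of $D$ form the de Rham–Koszul $L_\infty$ structure of [BL], given by the higher Koszul brackets of Khudaverdian and Voronov [KV].

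**Corollary 3** ([BL, Theorem 4.4 and Corollary 4.5]). *The pair $(\Omega(M),D)$ is a $\mathrm{BV}_\infty$ algebra with the degeneration property. Its $L_\infty$ algebra is homotopy abelian.*

Braun and Lazarev prove degeneration by sheaf cohomology. We use instead the conjugation argument known for bivector fields [ST, FM, DSV].

*Proof.* The classical Cartan formula for the Schouten bracket states that $[i_X,[i_Y,d]]=\pm\, i_{[X,Y]}$ for even multivector fields $X$ and $Y$, with one overall sign fixed by convention. The $(m+1)$-vector component of $[P,P]=0$ is $\sum_{a+b=m}[P_a,P_b]=0$. Therefore $[\iota,[\iota,d]]=0$.

The even operator $\iota$ strictly lowers form degree, so the series $e^{\pm\iota}$ terminate on each form. They extend to mutually inverse $\mathbb R[[h]]$-linear automorphisms of $\Omega(M)[[h]]$, and
$$e^{\iota}\,d\,e^{-\iota}=d+[\iota,d]+\tfrac12[\iota,[\iota,d]]+\cdots=D.$$
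Hence $D^2=0$, and
$$H\bigl(\Omega(M)[h]/(h^N),D\bigr)\cong H(\Omega(M),d)\otimes\mathbb R[h]/(h^N)$$
is free over $\mathbb R[h]/(h^N)$ for every $N$. Theorem 1 applies. ∎

## References

Theorem numbers refer to the arXiv versions where these exist.

[Ba1] R. Bandiera, *Nonabelian higher derived brackets*, arXiv:1304.4097.

[Ba2] R. Bandiera, *Cumulants, Koszul brackets and homological perturbation theory for commutative $BV_\infty$ and $IBL_\infty$ algebras*, arXiv:2012.14812.

[BL] C. Braun and A. Lazarev, *Homotopy BV algebras in Poisson geometry*, arXiv:1304.6373.

[CH] J. Cirici and G. Horel, *An operadic proof of the BTT theorem*, arXiv:2410.08786.

[DSV] V. Dotsenko, S. Shadrin and B. Vallette, *De Rham cohomology and homotopy Frobenius manifolds*, J. Eur. Math. Soc. 17 (2015).

[FM] D. Fiorenza and M. Manetti, *Formality of Koszul brackets and deformations of holomorphic Poisson manifolds*, arXiv:1109.4309.

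[Ia] D. Iacono, *Deformations and obstructions of pairs $(X,D)$*, arXiv:1302.1149.

[KKP] L. Katzarkov, M. Kontsevich and T. Pantev, *Hodge theoretic aspects of mirror symmetry*, arXiv:0806.0107.

[Ko] J.-L. Koszul, *Crochet de Schouten–Nijenhuis et cohomologie*, Astérisque, numéro hors série (1985), 257–271.

[Kr] O. Kravchenko, *Deformations of Batalin–Vilkovisky algebras*, Banach Center Publ. 51 (2000).

[KV] H. M. Khudaverdian and Th. Th. Voronov, *Higher Poisson brackets and differential forms*, arXiv:0808.3406.

[Pa] J.-S. Park, *Homotopical computations in quantum fields theory*, arXiv:1810.09100.

[ST] G. Sharygin and D. Talalaev, *On the Lie-formality of Poisson manifolds*, arXiv:math/0503635.

[Te] J. Terilla, *Smoothness theorem for differential BV algebras*, arXiv:0707.1290.

[TV] L. de Thanhoffer de Völcsey and M. Van den Bergh, *Calabi–Yau deformations and negative cyclic homology*, arXiv:1201.1520.

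[We] H. Wen, *Commutative $BV_\infty$ algebras, their morphisms and $\frac{\infty}{2}$-variation of Hodge structures*, arXiv:2603.02953.
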